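\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\D}{{\rm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\Sp}{{S^{d-1}}}
\newcommand{\ii}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\inti}{int}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[Random polytopes around an arbitrary convex body]{The volume of random polytopes circumscribed around an arbitrary convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52A22, Secondary 60D05, 52A27, 60F05}

\begin{document}

\begin{abstract}
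Let $K^{(n)}$ be the intersection of $n$ independent random half-spaces containing a convex body $K$ in $\R^d$. When $K$ slides freely in a ball, Fodor, Hug and Ziebarth proved an asymptotic formula for the expected volume of $K^{(n)}$, an upper bound for its variance and a strong law of large numbers. We remove this hypothesis. For every convex body, we find the limits of the normalized expectation and variance, which may be infinite, and we prove the strong law. We also determine the order of the variance for each $K$ and characterize the bodies for which the central limit theorem holds. The results are polar to theorems on the weighted mean width of inscribed random polytopes.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the random approximation of a convex body $K\subset\R^d$, $d\ge2$, from outside. Let $K_1$ be the parallel body of $K$ at distance $1$. Restrict the motion invariant measure to the hyperplanes that meet $K_1$ but not $\inti K$, normalize it, and let $H_1,H_2,\ldots$ be independent with this distribution. Let $K^{(n)}$ be the intersection of the half-spaces that are bounded by $H_1,\ldots,H_n$ and contain $K$. We study
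\[ \Delta_n:=V(K^{(n)}\cap K_1)-V(K). \]
Its polar counterpart is the mean width difference $W(K)-W(K_{(n)})$, where $K_{(n)}$ is the convex hull of $n$ independent random points of $K$.

Asymptotic formulas valid for all convex bodies are known for the expected volume of $K_{(n)}$, by Sch\"utt \cite{Schu94}, and for the expected mean width of $K^{(n)}\cap K_1$, by B\"or\"oczky, Fodor and Hug \cite{BFH10}. For the two functionals considered here, regularity has been assumed. B\"or\"oczky, Fodor, Reitzner and V\'\i gh \cite{BFRV09} treated $W(K_{(n)})$ when a ball rolls freely in $K$, and showed that the order $n^{-2/(d+1)}$ can fail otherwise. Fodor, Hug and Ziebarth \cite{FHZ16} added weights and used polarity. For bodies that slide freely in a ball, they obtained Theorems~\ref{T1} and \ref{T3} below and the bound $\Var\Delta_n\ll n^{-(d+3)/(d+1)}$. For general bodies, the expectations lie between the orders $n^{-2/(d+1)}$ and $n^{-1/d}$; see Schneider \cite{Sch87} and, for a Poisson version of $K^{(n)}$, Kaltenbach \cite{Kal90}.

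Variance limits and central limit theorems for the mean width of inscribed random polytopes are known in the ball \cite{CSY13}, and central limit theorems in bodies of class $C^2_+$ \cite{TTW18}. See \cite{CY14,BT20} for related functionals in smooth bodies, and \cite{Par11} for the area in arbitrary planar bodies.

We write $\kappa(x)$ for the generalized Gaussian curvature of $\partial K$ at $x$ and $\kappa_d$ for the volume of the unit ball. Negative powers of $0$ are $\infty$. For $\eta\in\R^{d-1}$ and $s>0$, the paraboloid cap
\[ \Pi(\eta,s):=\{(y,z)\in\R^{d-1}\times\R:\tfrac12\|y\|^2\le z\le\langle y,\eta\rangle-\tfrac12\|\eta\|^2+s\} \]
has volume $a_ds^{(d+1)/2}$, where $a_d:=2^{(d+1)/2}\kappa_{d-1}/(d+1)$. For $\theta>0$, put
\[ \chi_\theta(\eta,s,s'):=e^{-\theta V(\Pi(o,s)\cup\Pi(\eta,s'))}-e^{-\theta V(\Pi(o,s))-\theta V(\Pi(\eta,s'))}\ge0. \]
Our constants are
\[ c_d:=\frac{(d\kappa_d)^{\frac2{d+1}}\Gamma(\frac2{d+1})}{(d+1)^{\frac{d-1}{d+1}}\kappa_{d-1}^{\frac2{d+1}}},\qquad
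b_d:=\int_0^\infty\!\!\int_0^\infty\!\!\int_{\R^{d-1}}\chi_1(\eta,s,s')\,\D\eta\,\D s\,\D s'. \]
We have $0<b_d<\infty$, because $\chi_1$ is positive near $\eta=o$, vanishes for $\|\eta\|>\sqrt{2s}+\sqrt{2s'}$, and is at most $\exp(-a_d\max\{s,s'\}^{(d+1)/2})$.

In the following theorems, $K$ is an \emph{arbitrary} convex body, and the limits are taken in $(0,\infty]$. Weighted versions are given in Sections~3 and 4.

\begin{theorem}\label{T1}
We have
\[ \lim_{n\to\infty}n^{\frac2{d+1}}\,\E\Delta_n=c_d\int_{\partial K}\kappa(x)^{-\frac1{d+1}}\,\HH^{d-1}(\D x). \]
\end{theorem}

This formula has been anticipated. Let
\[ K[\delta]:=\{x\in\R^d:W([K,x])-W(K)\le\delta\}, \]
where $[K,x]$ is the convex hull of $K$ and $x$. These bodies appear in \cite{BS10}. Schneider \cite[Section 2]{Sch20} reports, without proof, an observation of Mordhorst: for a general convex body, $\delta^{-2/(d+1)}(V(K[\delta])-V(K))$ tends to a constant multiple of the above integral. Theorem~\ref{T1} would follow from this by an Abelian argument. We know of no published proof of that statement and do not use it. To our knowledge, the next three theorems are new.

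\begin{theorem}\label{T2}
We have
\[ \lim_{n\to\infty}n^{\frac{d+3}{d+1}}\Var\Delta_n=(d\kappa_d)^{\frac{d+3}{d+1}}\,b_d\int_{\partial K}\kappa(x)^{-\frac{d+2}{d+1}}\,\HH^{d-1}(\D x). \]
\end{theorem}

Thus the variance bound of \cite{FHZ16} holds if and only if this integral is finite. The strong law requires no such condition.

\begin{theorem}\label{T3}
With probability $1$,
\[ \lim_{n\to\infty}n^{\frac2{d+1}}\Delta_n=c_d\int_{\partial K}\kappa(x)^{-\frac1{d+1}}\,\HH^{d-1}(\D x). \]
\end{theorem}

For example, the unit ball of $\ell_p^d$ with $2<p<\infty$ does not slide freely in a ball. Its curvature is of order $\prod_i|x_i|^{p-2}$. Hence the limit in Theorems~\ref{T1} and \ref{T3} is finite exactly for $p<d+3$, and the limit in Theorem~\ref{T2} is finite exactly for $p<2+\frac{d+1}{d+2}$.

The next theorem describes the fluctuations whether or not the integrals converge.

\begin{theorem}\label{T4}
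For large $n$, with implied constants depending only on $K$,
\[ \E\Delta_n\asymp V(K[1/n])-V(K),\qquad \Var\Delta_n\asymp n\int_{K[1/n]}\dist(x,K)^{d+1}\,\D x. \]
Moreover, $(\Delta_n-\E\Delta_n)/\sqrt{\Var\Delta_n}$ converges in distribution to a standard normal variable if and only if
\[ n\max_{x\in K[1/n]}\dist(x,K)^{2d+2}=o\Big(\int_{K[1/n]}\dist(x,K)^{d+1}\,\D x\Big). \]
This condition holds if the integral in Theorem~\ref{T2} is finite. It fails if $K$ has a face of dimension $d-1$.
\end{theorem}

The first relation is elementary and is included for comparison; compare \cite{BV93} and \cite[Section 3]{Sch20}.

For inscribed polytopes, the integrals have to be taken over the sphere. Let $h_K$ be the support function and $f$ the curvature function of $K$ (see Section~2).

\begin{theorem}\label{T5}
Let the random points have a density $\varrho$ on $K$ which is positive and continuous at each point of $\partial K$. Then $n^{\frac2{d+1}}(W(K)-W(K_{(n)}))$ and its expectation converge, the former with probability $1$, to
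\[ \frac{2c_d}{(d\kappa_d)^{\frac{d+3}{d+1}}}\int_\Sp\varrho(\nabla h_K(u))^{-\frac2{d+1}}f(u)^{-\frac1{d+1}}\,\HH^{d-1}(\D u), \]
and $n^{\frac{d+3}{d+1}}\Var W(K_{(n)})$ converges to
\[ \frac{4b_d}{(d\kappa_d)^2}\int_\Sp\varrho(\nabla h_K(u))^{-\frac{d+3}{d+1}}f(u)^{-\frac{d+2}{d+1}}\,\HH^{d-1}(\D u). \]
\end{theorem}

The rolling ball is replaced by three inequalities for caps of an arbitrary convex body, Propositions~\ref{weak}, \ref{radon} and \ref{convex}. In Section~3, we use them to prove weighted results for inscribed polytopes, which contain Theorem~\ref{T5}. In Section~4, we deduce Theorems~\ref{T1}--\ref{T4} by the polarity argument of \cite{BFH10,FHZ16}. A lemma on Poisson processes is proved in the Appendix.

\section{Preliminaries}

Let $K$ be a convex body (a compact convex set with interior points) with $o\in\inti K$, let $h=h_K$, and let $K^*$ be its polar body. For general background, see \cite{Sch14}. On $\Sp$, we abbreviate $\HH^{d-1}(\D u)$ to $\D u$. The letters $c,c',\gamma$ denote positive constants which may change from line to line. They, and the constants implied by $\ll$ and $\asymp$, may depend on $K$ and on the densities and weights in use. Throughout,
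\[ \beta:=\frac2{d+1}. \]

By Alexandrov's theorem, almost every $u\in\Sp$ is \emph{regular}: there are a point $x_u=\nabla h(u)\in\partial K$ and a positive semidefinite map $Q_u$ of $u^\perp$ such that
\[ h(u+\eta)=h(u)+\langle x_u,\eta\rangle+\tfrac12\langle Q_u\eta,\eta\rangle+o(\|\eta\|^2),\qquad\eta\in u^\perp. \]
The curvature function $f(u):=\det Q_u$ is the density of the absolutely continuous part of the surface area measure of $K$ (see \cite{Hug98}). Hence, for Borel sets $\omega\subset\Sp$,
\begin{equation}\label{area}
\int_\omega f\,\D u\le\HH^{d-1}(\{x\in\partial K:x\text{ has an outer normal in }\omega\}).
\end{equation}
We also use $V(D)V(D^*)\asymp1$ for $o$-symmetric convex bodies $D$, and $V(C-C)\asymp V(C)$ for convex bodies $C$. Both follow from John's theorem, with constants depending only on $d$.

The cap of height $t$ in direction $u$, and its volume, are
\[ C(u,t):=\{x\in K:\langle x,u\rangle\ge h(u)-t\},\qquad v(u,t):=V(C(u,t)). \]
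Define $\tau(u,\delta)$ by $v(u,\tau(u,\delta))=\delta$, and put $\tau_n(u):=\tau(u,1/n)$. We call $t$ or $\delta$ \emph{small} if it lies below a suitable positive constant depending only on $K$. For $x_0\in C(u,0)$ and $a\ge1$, convexity gives
\begin{equation}\label{up}
C(u,at)-x_0\subset a(C(u,t)-x_0),\qquad v(u,at)\le a^dv(u,t).
\end{equation}
In particular, for small $t$, the cap contains a ball of radius $\gg t$, and $t^d\ll v(u,t)\ll t$. If $s\le s'$ are at most half the width of $K$ in direction $u$, then the section of $K$ at depth $s'$ contains a homothet with ratio $1/2$ of the section at depth $s$. So, for $a\ge1$ and small $at$ and $a\delta$,
\begin{equation}\label{down}
v(u,at)\ge2^{1-d}a\,v(u,t),\qquad\tau(u,a\delta)\le2^{d-1}a\,\tau(u,\delta).
\end{equation}
Consequently, for fixed $c>0$, $k\ge0$ and small $t_0$, we have, uniformly in $u$ and for large $n$,
\begin{equation}\label{tau}
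\int_0^{t_0}t^ke^{-cnv(u,t)}\,\D t\asymp\tau_n(u)^{k+1}.
\end{equation}

\begin{lemma}\label{local}
Let $u$ be regular, $\eta_1,\eta_2\in u^\perp$ and $s_1,s_2>0$. Put $w_i=(u+\eps\eta_i)/\|u+\eps\eta_i\|$. As $\eps\to0$, the caps $C_i=C(w_i,\eps^2s_i)$ shrink to $x_u$, and
\[ \eps^{-(d+1)}V(C_1\cap C_2)\to f(u)^{1/2}\,V\big(\Pi(Q_u^{1/2}\eta_1,s_1)\cap\Pi(Q_u^{1/2}\eta_2,s_2)\big). \]
In particular, $t^{-(d+1)/2}v(u,t)\to a_df(u)^{1/2}$ as $t\to0$.
\end{lemma}

\begin{proof}
The map $x_u+\eps y-\eps^2zu\mapsto(y,z)\in u^\perp\times\R$ multiplies volumes by $\eps^{-(d+1)}$. Let $K_\eps$ be the image of $K$. Then
\[ g_\eps(\eta):=\max_{(y,z)\in K_\eps}(\langle y,\eta\rangle-z)=\eps^{-2}\big(h(u+\eps\eta)-\langle x_u,u+\eps\eta\rangle\big) \]
tends locally uniformly to $g(\eta):=\frac12\langle Q_u\eta,\eta\rangle$. The image of $C_i$ is
\[ \{(y,z)\in K_\eps:\langle y,\eta_i\rangle-z\ge g_\eps(\eta_i)-s_i\|u+\eps\eta_i\|\}. \]
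For small $\eps$, its points satisfy $z\ge0$ and $\langle y,e\rangle\le g_\eps(\eta_i+e)-g_\eps(\eta_i)+2s_i$ for all unit vectors $e\in u^\perp$. So these images are uniformly bounded.

Let $P$ be a subsequential limit of the convex sets $K_\eps$ in the topology of closed convergence. By considering a segment from $x_u$ to an interior point of $K$, we see that $P$ contains the ray $\{o\}\times[0,\infty)$. Thus $P$ is the epigraph of a closed convex function. By the uniform boundedness just shown, the conjugate of this function is $g$. Hence $P$ is the epigraph of the conjugate $g^*$, and $\ii_{K_\eps}\to\ii_P$ almost everywhere. If $f(u)=0$, then $P$ is a null set. Otherwise $g^*(y)=\frac12\langle Q_u^{-1}y,y\rangle$, and we substitute $y=Q_u^{1/2}y'$. In both cases, bounded convergence gives the assertion.
\end{proof}

Next we compare $v$ with $f$ at a fixed height. Put
\[ \omega(u,t):=\{w\in\Sp:C(u,t/2)\subset C(w,t)\subset C(u,2t)\}. \]
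These sets play a role polar to that of the Macbeath regions in \cite{BL88}. Related reciprocal estimates for caps of a body and its polar appear in \cite{AAFM22}.

\begin{lemma}\label{omega}
For small $t$ and all $u,w\in\Sp$,
\[ \HH^{d-1}(\omega(u,t))\gg\frac{t^d}{v(u,t)},\qquad\HH^{d-1}(\{u':w\in\omega(u',t)\})\ll\frac{t^d}{v(w,t)}, \]
and $\int_{\omega(u,t)}f\ll v(u,t)/t$.
\end{lemma}

\begin{proof}
Let $D_u:=C(u,t)-C(u,t)$. Since $D_u$ contains a centred ball of radius $\gg t$, there is $\alpha=\alpha(K)\in(0,\frac1{10}]$ such that all points of $N:=u+\alpha tD_u^*$ are within distance $\frac1{10}$ of $u$. Write $p_\xi(x):=h(\xi)-\langle x,\xi\rangle$, and fix $x_0\in C(u,0)$. For $x\in K$, \eqref{up} gives $x-x_0\in\max\{1,p_u(x)/t\}D_u$. So, for $\xi\in N$,
\[ |\langle x_0-x,\xi\rangle-p_u(x)|\le\tfrac1{10}\max\{t,p_u(x)\}. \]
It follows that $0\le p_\xi(x_0)\le t/10$, and then that $|p_\xi(x)-p_u(x)|\le\frac15\max\{t,p_u(x)\}$. As $0.9\le\|\xi\|\le1.1$, this implies $\xi/\|\xi\|\in\omega(u,t)$. Therefore
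\[ \HH^{d-1}(\omega(u,t))\gg V(N)\gg t^d/v(u,t). \]

If $w\in\omega(u',t)$, then $C(w,t)$ has width at most $2t$ in direction $u'$, that is, $u'\in2tD_w^*$. The union of the segments $[o,u']$ thus has volume $\ll t^d/v(w,t)$, which is the second estimate.

Finally, \eqref{area} bounds $\int_{\omega(u,t)}f$ by the surface area of $C(u,2t)$. A convex body containing a ball of radius $r$ has surface area at most $d/r$ times its volume. This and \eqref{up} give the third estimate.
\end{proof}

\begin{prop}\label{weak}
There are $c,\gamma>0$ such that, for all small $t$ and all $a>0$,
\[ \int_\Sp e^{-av(u,t)}\,\D u\le\gamma\int_\Sp\exp\big(-ca\,f(u)^{1/2}t^{(d+1)/2}\big)\,\D u. \]
\end{prop}

\begin{proof}
By Lemma~\ref{omega}, the mean of $f$ over $\omega(u,t)$ is $\ll v(u,t)^2t^{-(d+1)}$. By Markov's inequality, $cf(w)^{1/2}t^{(d+1)/2}\le v(u,t)$ holds on at least half of $\omega(u,t)$. Moreover, $v(u,t)\le2^dv(w,t)$ for $w\in\omega(u,t)$. Hence
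\[ e^{-av(u,t)}\ll\int_{\omega(u,t)}\frac{v(w,t)}{t^d}\exp\big(-ca\,f(w)^{1/2}t^{(d+1)/2}\big)\,\D w. \]
Integrate over $u$, and use Fubini's theorem and the second estimate of Lemma~\ref{omega}.
\end{proof}

\begin{lemma}\label{L1}
Fix $c>0$, $k\ge0$ and a small $t_0$, and put
\[ E_n(u,s):=e^{-cnv(u,sn^{-\beta})}\ii\{sn^{-\beta}\le t_0\}. \]
If $\int_\Sp f^{-(k+1)/(d+1)}<\infty$, then $s^kE_n(u,s)$ converges in $L^1(\Sp\times(0,\infty))$ to $s^k\exp(-ca_df(u)^{1/2}s^{(d+1)/2})$.
\end{lemma}

\begin{proof}
For fixed $s$, convergence in $L^1(\Sp)$ follows from Lemma~\ref{local} and bounded convergence. By Proposition~\ref{weak},
\begin{equation}\label{En}
\int_\Sp E_n(u,s)\,\D u\ll\int_\Sp\exp\big(-c'f(u)^{1/2}s^{(d+1)/2}\big)\,\D u.
\end{equation}
The integral of the right side against $s^k\,\D s$ is a multiple of $\int f^{-(k+1)/(d+1)}$. So dominated convergence applies in the variable $s$.
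\end{proof}

The second inequality controls the overlap of caps. Its proof combines a Hardy inequality with the classical smoothing property of the Radon transform (see \cite{Nat86}).

\begin{prop}\label{radon}
Let $g\ge0$ be bounded and measurable on $\Sp\times(0,t_0]$, and put $\phi(p):=\iint g(u,t)\ii\{p\in C(u,t)\}\,\D t\,\D u$. Then
\[ \int_K\phi(p)^2\,\D p\le\gamma_d\iint g(u,t)^2\,t^{d+1}\,\D t\,\D u, \]
where $\gamma_d$ depends only on $d$.
\end{prop}

\begin{proof}
Let $G_u(t):=\int_{C(u,t)}\phi$ for $t>0$, and $G_u(t):=0$ for $t\le0$. Since $\|\phi\|_2^2=\iint g(u,t)G_u(t)\,\D t\,\D u$, by the Cauchy--Schwarz inequality it suffices to prove
\begin{equation}\label{hardy}
\int_\Sp\int_0^\infty G_u(t)^2\,t^{-(d+1)}\,\D t\,\D u\le\gamma_d\|\phi\|_2^2.
\end{equation}
Let $\nabla_aG(t):=G(t)-G(t-a)$. For $0<t\le a$, we have $\nabla_a^dG_u(t)=G_u(t)$. Writing $t^{-(d+1)}=(d+1)\int_t^\infty a^{-(d+2)}\,\D a$, we get
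\[ \int_0^\infty G_u(t)^2\,t^{-(d+1)}\,\D t\le(d+1)\int_0^\infty a^{-(d+2)}\|\nabla_a^dG_u\|_{L^2(\R)}^2\,\D a. \]
Now $\nabla_aG_u=r_u*\ii_{[0,a]}$, where $r_u(t)$ is the integral of $\phi$ over the hyperplane $\langle\cdot,u\rangle=h(u)-t$. We have $|\hat r_u(\zeta)|=|\hat\phi(\zeta u)|$. So the Fourier transform of $\nabla_a^dG_u$ has modulus $|\hat\phi(\zeta u)|\,|1-e^{-ia\zeta}|^d/|\zeta|$. Since $d\ge2$, the integral $\int_0^\infty a^{-(d+2)}|1-e^{-ia\zeta}|^{2d}\,\D a$ converges, and it is a constant multiple of $|\zeta|^{d+1}$. By Plancherel's theorem on $\R$, the left side of \eqref{hardy} is at most a constant times
\[ \int_\Sp\int_\R|\hat\phi(\zeta u)|^2|\zeta|^{d-1}\,\D\zeta\,\D u=2(2\pi)^d\|\phi\|_2^2.\qedhere \]
\end{proof}

The third inequality is needed only for the central limit theorem.

\begin{prop}\label{convex}
Let $\delta$ be small and let $p_1,p_2,\ldots\in K$. Let $m_i$ be the $\D t\,\D u$-measure of the set of all $(u,t)$ with $v(u,t)\le\delta$, $p_i\in C(u,t)$ and $p_1,\ldots,p_{i-1}\notin C(u,t)$. Then
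\[ m_i\ll\delta^{-1}\max_u\tau(u,\delta)^{d+1},\qquad\sum_im_i^2\ll\delta^{-1}\int_\Sp\tau(u,\delta)^{d+2}\,\D u. \]
\end{prop}

\begin{proof}
Represent $(u,t)$ by $y=u/(h(u)-t)$. Then $C(u,t)=C_y:=\{x\in K:\langle x,y\rangle\ge1\}$, and $\D y\asymp\D t\,\D u$ for small $t$. Let $\Sigma_i$ be the convex hull of the $i$th set in these coordinates. On $\Sigma_i$, we have $\langle p_i,y\rangle\ge1$ and $\langle p_j,y\rangle<1$ for $j<i$. So the $\Sigma_i$ are disjoint. By Carath\'eodory's theorem, each $C_y$ with $y\in\Sigma_i$ is covered by $d+1$ caps of volume at most $\delta$. Hence $V(C_y)\le\delta':=(d+1)\delta$.

Suppose that $\Sigma=\inti\Sigma_i$ is nonempty, and let $z$ be its centroid. Put $\Sigma'=z+\frac12(\Sigma-z)$ and $B=\frac12((\Sigma-z)\cap(z-\Sigma))$. Then $\Sigma'+B\subset\Sigma$. Since $z-\Sigma\subset d(\Sigma-z)$, we have $V(B)\gg V(\Sigma)$.

Fix $y=u/s\in\Sigma'$, where $s\asymp1$ and $s\le h(u)$. Let $T=\tau(u,4\delta')$ and $C=C(u,T)$, so that $\langle x,y\rangle\ge1-T/s$ on $C$. Let $\zeta\in B$. Every $x\in C$ with $|\langle x,\zeta\rangle|\ge T/s$ lies in $C_{y+\zeta}\cup C_{y-\zeta}$, which has volume at most $V(C)/2$. Thus at least half of $C$ lies in the slab $|\langle\cdot,\zeta\rangle|\le T/s$. A section of a convex body has area at most $d$ times the volume divided by the width in the normal direction. Hence the range of $\langle\cdot,\zeta\rangle$ on $C$ has length at most $4dT/s$, and $|\langle\cdot,\zeta\rangle|\le(4d+1)T/s$ on $C$.

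This means that $B\subset\gamma TZ^*$, where $Z$ is the convex hull of $C\cup(-C)$. The body $Z$ contains the cone with apex $o$ over a section of $C$ orthogonal to $u$ of area at least $V(C)/T$. So $V(Z)\gg\delta/T$. Using \eqref{down}, we obtain
\[ V(\Sigma)\ll V(B)\ll T^{d+1}/\delta\ll\tau(u,\delta)^{d+1}/\delta. \]
This gives the first estimate. Integration over $y\in\Sigma'$ yields
\[ m_i^2\ll\delta^{-1}\int_{\Sigma_i}\tau(y/\|y\|,\delta)^{d+1}\,\D y. \]
The $\Sigma_i$ are disjoint and lie in the region $0\le t\le\tau(u,\delta')\ll\tau(u,\delta)$. Summation gives the second estimate.
\end{proof}

\section{Weighted mean width of inscribed polytopes}

Let $\varrho$ be a probability density on $K$ which is positive and continuous at each point of $\partial K$, and let $P$ be the corresponding measure. Let $x_1,x_2,\ldots$ be independent with distribution $P$, let $X_n=\{x_1,\ldots,x_n\}$, and let $K_{(n)}$ be the convex hull of $X_n$. Let $q\ge0$ be integrable on $\{(s,u):-h(-u)\le s\le h(u)\}$, and positive and continuous at each point $(h(u),u)$. Put $\bar q(u)=q(h(u),u)$, $\bar\varrho(u)=\varrho(x_u)$, and
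\[ Y_n:=\int_\Sp\int_{h_{K_{(n)}}(u)}^{h(u)}q(s,u)\,\D s\,\D u. \]
For $q\equiv1$, this is $\frac{d\kappa_d}2(W(K)-W(K_{(n)}))$. So Theorems~\ref{exp}, \ref{var} and \ref{slln} contain Theorem~\ref{T5}.

By compactness, we can fix a small $t_0$ such that $2\max_uv(u,t_0)$ is small, all caps of height $t_0$ have probability at most $1/2$, $\varrho\asymp1$ on these caps, and $q(h(u)-t,u)\asymp1$ for $t\le t_0$. We identify $(u,t)$ with $C(u,t)$, and we give $\CC:=\Sp\times(0,t_0]$ the measure $\nu=q(h(u)-t,u)\,\D t\,\D u$. For Borel sets $A\subset\CC$, let
\[ Y_n(A):=\nu(\{C\in A:C\cap X_n=\emptyset\}). \]
Then $Y_n$ is the sum of $Y_n(\CC)$ and the corresponding contribution of the higher caps. For any fixed $t_1>0$, the caps of height greater than $t_1$ have probability bounded away from zero. Their contribution is bounded, so its first and second moments are exponentially small in $n$.

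\subsection{The expectation}

\begin{theorem}\label{exp}
We have $\E Y_n\asymp\int_\Sp\tau_n\,\D u$, and
\[ \lim_{n\to\infty}n^\beta\,\E Y_n=J:=c_d(d\kappa_d)^{-\beta}\int_\Sp\bar q\,\bar\varrho^{-\beta}f^{-\frac1{d+1}}\,\D u\in(0,\infty]. \]
\end{theorem}

\begin{proof}
We have $\E Y_n(\CC)=\int_\CC(1-P(C))^n\,\D\nu$, so the first claim follows from \eqref{tau}. Substitute $t=sn^{-\beta}$. By Lemma~\ref{local}, the integrand of $n^\beta\,\E Y_n(\CC)$ converges almost everywhere to
\begin{equation}\label{limit}
\bar q(u)\exp\big(-a_d\bar\varrho(u)f(u)^{1/2}s^{(d+1)/2}\big).
\end{equation}
Since $\Gamma(1+\beta)a_d^{-\beta}=c_d(d\kappa_d)^{-\beta}$, the integral of \eqref{limit} over $\Sp\times(0,\infty)$ is $J$. If $J=\infty$, Fatou's lemma finishes the proof. If $J<\infty$, the integrands are $\ll E_n$, and $E_n$ converges in $L^1$ by Lemma~\ref{L1} with $k=0$. So the integrands converge in $L^1$ as well.
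\end{proof}

\subsection{The variance}

Put
\[ S_n:=n\int_\Sp\tau_n(u)^{d+2}\,\D u,\qquad\Lambda_n:=n\max_u\tau_n(u)^{d+1}. \]

\begin{theorem}\label{var}
We have $\Var Y_n\asymp S_n$ for large $n$, and
\[ \lim_{n\to\infty}n^{1+\beta}\Var Y_n=b_d\int_\Sp\bar q^{\,2}\,\bar\varrho^{-1-\beta}f^{-\frac{d+2}{d+1}}\,\D u\in(0,\infty]. \]
\end{theorem}

\begin{proof}
Let $N$ be a Poisson variable with mean $n$, independent of the points. Then $X_N$ is a Poisson process with intensity measure $\Theta=nP$. Put $F(A)=Y_N(A)$, $F=F(\CC)$ and $\sigma_n^2=\Var F$.

\emph{Step 1: upper bounds.} The indicators of the events that $C$ and $C'$ miss $X_N$ have covariance
\begin{equation}\label{cov}
e^{-\Theta(C\cup C')}-e^{-\Theta(C)-\Theta(C')}.
\end{equation}
This is nonnegative and at most $\Theta(C\cap C')e^{-(\Theta(C)+\Theta(C'))/2}$. For $X_n$, the covariance is at most
\[ (1-P(C\cup C'))^n-(1-P(C)-P(C'))^n\le nP(C\cap C')e^{-\frac{n-1}2(P(C)+P(C'))}. \]
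We integrate over $A\times A$ and apply Proposition~\ref{radon} with $g=\ii_Ae^{-cnv}$. For all Borel sets $A\subset\CC$ and $n\ge2$, this gives
\begin{equation}\label{varup}
\Var Y_n(A)+\Var F(A)\ll n\iint_At^{d+1}e^{-cnv(u,t)}\,\D t\,\D u.
\end{equation}
In particular, $\sigma_n^2\ll S_n$ by \eqref{tau}.

\emph{Step 2: lower bounds.} For $\tau=\tau_n(u)$, let $B(u):=\omega(u,\tau)\times[\tau,2\tau]$. By Lemma~\ref{omega}, $\nu(B(u))\gg n\tau^{d+1}$. All caps in $B(u)$, and all caps $C(u,t)$ with $\tau/2\le t\le\tau$, contain $C(u,\tau/2)$ and have volume at most $4^d/n$. So \eqref{cov} is $\gg1$ for any two of them. As \eqref{cov} is always nonnegative,
\[ \sigma_n^2\gg\int_\Sp\tau_n(u)\,\nu(B(u))\,\D u\gg S_n. \]
For later use, let $B_n=B(u)$, where $u$ maximizes $\tau_n$. Then
\begin{equation}\label{big}
\sigma_n^2\ge\Var F(B_n)\gg\nu(B_n)^2\gg\Lambda_n^2.
\end{equation}

\emph{Step 3: comparison of the two models.} We claim that
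\begin{equation}\label{depo}
\E(Y_n-F)^2=o(S_n).
\end{equation}
Fix $t_1\le t_0$. Since $S_n\gg n^{-d-1}$, we may discard the caps of height greater than $t_1$ and the event $N<n/2$. Given $N$, let $m=\min\{n,N\}$ and $k=|N-n|$. Let $A$ be the set of caps of height at most $t_1$ that miss $X_m$, and let $\phi(p)=\nu(\{C\in A:p\in C\})$. The remaining difference is at most $\sum_{i=1}^k\phi(x_{m+i})$ in absolute value. The function $\phi$ vanishes outside the union of the caps of height $t_1$, whose probability $\pi(t_1)$ tends to $0$ with $t_1$. By the Cauchy--Schwarz inequality, the second moment of the sum, given $N$ and $X_m$, is at most
\[ (k+k^2\pi(t_1))\int\phi^2\,\D P. \]
By Proposition~\ref{radon} and \eqref{tau}, the expectation of $\int\phi^2\,\D P$, given $N\ge n/2$, is $\ll S_n/n$. As $\E k^2=n$, we get $\limsup_n\E(Y_n-F)^2/S_n\ll\pi(t_1)$. This proves \eqref{depo}. Hence $\Var Y_n\sim\sigma_n^2\asymp S_n$.

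\emph{Step 4: the limit.} By Lemma~\ref{local}, $n^\beta\tau_n\to(a_d^2f)^{-1/(d+1)}$ almost everywhere. Since $n^{1+\beta}S_n=\int(n^\beta\tau_n)^{d+2}$, Fatou's lemma gives
\begin{equation}\label{fatou}
\liminf_{n\to\infty}n^{1+\beta}S_n\gg\int_\Sp f^{-\frac{d+2}{d+1}}\,\D u>0.
\end{equation}
This settles the case of a divergent integral. Assume now that the integral is finite, so that $f>0$ almost everywhere.

For $R\ge1$, let $G_R$ be the closed set of those $u$ for which there is a point $x$ with
\begin{equation}\label{GR}
R^{-1}(1-\langle u,w\rangle)\le h(w)-\langle x,w\rangle\le R(1-\langle u,w\rangle)\quad\text{for all }w\in\Sp.
\end{equation}
Every regular $u$ with $f(u)>0$ lies in some $G_R$, with $x=x_u$. Indeed, near $u$ the inequalities follow from the Taylor expansion. Elsewhere they follow by compactness, since a zero $w\ne\pm u$ of the middle term would make it vanish on the arc from $u$ to $w$, and $-u$ is not a zero.

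Let $\eps=n^{-1/(d+1)}$, $A=G_R\times(0,R\eps^2]$ and $A'=\Sp\times(0,R\eps^2]$. By \eqref{varup} and Lemma~\ref{L1} with $k=d+1$, the sequence $n^{1+\beta}\sigma_n^2$ is bounded, and
\[ \lim_{R\to\infty}\limsup_{n\to\infty}n^{1+\beta}\Var F(\CC\setminus A)=0. \]
Since \eqref{cov} is nonnegative,
\[ 0\le\sigma_n^2-\Cov(F(A),F(A'))\le2\sigma_n\big(\Var F(\CC\setminus A)\big)^{1/2}. \]
So it remains to evaluate this covariance.

Suppose that $C(u,t)\in A$ and $C(w,t')\in A'$ have a common point $p$. The upper bound in \eqref{GR} says that $K$ lies in the ball with centre $x-Ru$ and radius $R$. Hence $\|p-x\|\le\sqrt{2Rt}$. The lower bound gives
\[ \frac{\|u-w\|^2}{2R}\le t'+\langle p-x,w-u\rangle\le R\eps^2+\sqrt2R\eps\|u-w\|. \]
Thus \eqref{cov} vanishes unless $\|u-w\|\le\gamma(R)\eps$. Substitute $t=\eps^2s$, $t'=\eps^2s'$ and $w=(u+\eps\eta)/\|u+\eps\eta\|$ with $\eta\in u^\perp$. The Jacobian is $(1+o(1))\eps^{d+3}=(1+o(1))n^{-1-\beta}$, and the integrand is bounded and has bounded support. By Lemma~\ref{local}, $n^{1+\beta}\Cov(F(A),F(A'))$ tends to
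\[ \int_{G_R}\bar q(u)^2\int_0^R\!\!\int_0^R\!\!\int_{u^\perp}\chi_{\theta(u)}(Q_u^{1/2}\eta,s,s')\,\D\eta\,\D s\,\D s'\,\D u,\qquad\theta=\bar\varrho f^{1/2}. \]
Let $R\to\infty$. Parabolic scaling shows that $\chi_\theta$ has total integral $\theta^{-1-\beta}b_d$. By monotone convergence, the limit is therefore $b_d\int\bar q^{\,2}f^{-1/2}(\bar\varrho f^{1/2})^{-1-\beta}\,\D u$, as asserted.
\end{proof}

\subsection{The strong law of large numbers}

When only $J$ is finite, we have no variance bound for $Y_n$ that is summable along a suitable subsequence. We therefore truncate, as in Etemadi's proof of the classical strong law \cite{Ete81}.

\begin{theorem}\label{slln}
With probability $1$, we have $n^\beta Y_n\to J$.
\end{theorem}

\begin{proof}
Since $Y_n$ is nonincreasing, it suffices to prove convergence along $n_k=\lfloor\vartheta^k\rfloor$ for each rational $\vartheta>1$. Let
\[ Y_n^R:=Y_n(\Sp\times(0,Rn^{-\beta}]),\qquad g:=f^{-1/(d+1)},\qquad M_n:=n^{(d-1)/(d+1)^2}. \]
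By \eqref{varup} and \eqref{En}, whenever $Rn^{-\beta}\le t_0$,
\begin{equation}\label{trunc}
\Var(n^\beta Y_n^R)\ll M_n^{-(d+1)}\int_\Sp\min\{R,g(u)\}^{d+2}\,\D u.
\end{equation}
For fixed $R$, this is summable along $(n_k)$, and $n^\beta\,\E Y_n^R$ tends to the integral of \eqref{limit} over $\Sp\times(0,R]$. Chebyshev's inequality, the Borel--Cantelli lemma and $R\to\infty$ give $\liminf_kn_k^\beta Y_{n_k}\ge J$ almost surely. This settles the case $J=\infty$.

Let $J<\infty$, that is, $\int g<\infty$, and take $R=M_n$. The $L^1$ convergence in the proof of Theorem~\ref{exp} gives $n^\beta\,\E Y_n^{M_n}\to J$. As $M_{n_k}$ grows geometrically, we have, for all $g>0$,
\begin{equation}\label{sums}
\sum_k\frac{\min\{M_{n_k},g\}^{d+2}}{M_{n_k}^{d+1}}\ll g,\qquad\sum_kM_{n_k}e^{-c(M_{n_k}/g)^{(d+1)/2}}\ll g,
\end{equation}
with constants depending also on $\vartheta$. So \eqref{trunc} is again summable, and $n^\beta Y_n^{M_n}\to J$ almost surely along $(n_k)$.

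Put $T=\frac12M_nn^{-\beta}$, and note that $(nT^d)^{-1}=2^dM_n$. If $Y_n\ne Y_n^{M_n}$, then some cap $C(u,2T)$ misses $X_n$. So does $C(w,T)$ for every $w\in\omega(u,T)$, and $v(w,T)\gg v(u,T)$ for these $w$. By Lemma~\ref{omega}, we then have
\[ T^{-d}\int_\Sp v(w,T)\,\ii\{C(w,T)\cap X_n=\emptyset\}\,\D w\gg1. \]
Markov's inequality and Proposition~\ref{weak} yield
\[ \PP(Y_n\ne Y_n^{M_n})\ll\frac1{nT^d}\int_\Sp e^{-cnv(w,T)}\,\D w\ll M_n\int_\Sp e^{-c'(M_n/g(w))^{(d+1)/2}}\,\D w. \]
By \eqref{sums}, this is summable along $(n_k)$, and the proof is complete.
\end{proof}

\subsection{The central limit theorem}

\begin{theorem}\label{clt}
The variable $(Y_n-\E Y_n)/\sqrt{\Var Y_n}$ converges in distribution to a standard normal variable if and only if $\Lambda_n^2=o(S_n)$. This condition holds if $\int_\Sp f^{-(d+2)/(d+1)}<\infty$.
\end{theorem}

\begin{proof}
By \eqref{depo}, we may replace $Y_n$ by $F$. Write $\bar F(A)=F(A)-\E F(A)$ and $\bar F=\bar F(\CC)$.

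For $A\subset\CC$, let $\phi_A(p):=\nu(\{C\in A:p\in C\})$. This function is upper semicontinuous on $K$. Choose a maximizer $p_1$, let $A_1$ be the set of caps in $A$ containing $p_1$, and repeat with $A\setminus A_1$. We call $A_1,A_2,\ldots$ the \emph{greedy decomposition} of $A$. The masses $m_i=\nu(A_i)$ decrease to $0$. The caps that are never removed form a null set, since their function $\phi$ vanishes. If all caps in $A$ have volume at most $j/n$, where $j\ge1$ and $j/n$ is small, then Proposition~\ref{convex} and \eqref{down} give
\begin{equation}\label{greedy}
m_1\ll j^d\Lambda_n,\qquad\sum_im_i^2\ll j^{d+1}S_n.
\end{equation}

\emph{Sufficiency.} Let $A=\{nv\le M\}$, where $M$ is large and fixed. By \eqref{varup} and \eqref{tau}, $\Var F(\CC\setminus A)\ll e^{-cM}\sigma_n^2$. In particular, $\Var F(A)\asymp S_n$. If $\Lambda_n^2=o(S_n)$, then \eqref{greedy} and Lemma~\ref{poisson}(b) show that $F(A)$, when standardized, is asymptotically normal. Now let $M\to\infty$.

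\emph{Necessity.} Suppose that $\bar F/\sigma_n$ is asymptotically standard normal, but that $\Lambda_n\gg\sigma_n$ along a subsequence. We show that the lower tail of $F$ is then too light. By \eqref{big}, there is $s_0\in(0,1)$ with $\Var F(B_n)\ge(1-s_0^2)\sigma_n^2$. Since \eqref{cov} is nonnegative,
\begin{equation}\label{loss}
\Var F(A)\le s_0^2\sigma_n^2\quad\text{for all }A\subset\CC\setminus B_n.
\end{equation}
Fix $\alpha\in(0,1-s_0)$. Call $Z$ \emph{$r$-subgaussian from below} if $\E e^{-\theta Z}\le e^{r^2\theta^2}$ for all $\theta>0$. By H\"older's inequality, the parameters $r$ add when such variables are added.

For $j\ge2$, let $L_j=\{j-1<nv\le j\}\setminus B_n$. If $L_j$ is nonempty, then $j/n\le2\max_uv(u,t_0)$ is small. By \eqref{greedy} and Lemma~\ref{poisson}(a), $\bar F(L_j)$ is $r_j$-subgaussian from below with $r_j\ll e^{-cj}\sigma_n$. Fix an integer $M$ so large that $\sum_{j>M}r_j\le\alpha\sigma_n/4$ for all large $n$.

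Take the greedy decomposition of $\{nv\le M\}\setminus B_n$. Until the end of this argument, constants may depend on $M$. By \eqref{greedy}, $\sum_im_i^2\ll\sigma_n^2$. Passing to a further subsequence, we may assume that $m_i/\sigma_n\to\ell_i$ for every $i$, where $\sum_i\ell_i^2<\infty$. Let $k$ be a large fixed integer, and let $k_n\to\infty$ so slowly that
\[ \sigma_n^{-2}\sum_{k<i\le k_n}m_i^2\to\sum_{i>k}\ell_i^2. \]
Up to a null set, $\CC$ is the disjoint union of
\[ U_1=B_n\cup\bigcup_{i\le k}A_i,\qquad U_2=\bigcup_{k<i\le k_n}A_i\cup\bigcup_{j>M}L_j,\qquad U_3=\bigcup_{i>k_n}A_i. \]

By Lemma~\ref{poisson}(a), we can choose $k$ such that $\bar F(U_2)$ is $(\alpha\sigma_n/2)$-subgaussian from below for large $n$. Then $\PP(\bar F(U_2)\le-\alpha x\sigma_n)\le e^{-x^2}$ for all $x>0$.

By \eqref{big} and \eqref{greedy}, $\nu(U_1)\le a\sigma_n$ with a constant $a$ independent of $n$. Hence $\bar F(U_1)\ge-a\sigma_n$.

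For $i>k_n$, we have $m_i^2\ll\sigma_n^2/k_n$. By Lemma~\ref{poisson}(b) and \eqref{loss}, along a further subsequence $\bar F(U_3)/\sigma_n$ converges to a centred normal law with variance at most $s_0^2$, possibly degenerate.

Let $\Phi$ be the standard normal distribution function. The three statements together give, for all large $x$,
\[ \Phi(-x)=\lim\PP(\bar F\le-x\sigma_n)\le\Phi\Big(-\frac{(1-\alpha)x-a}{s_0}\Big)+e^{-x^2}. \]
Since $1-\alpha>s_0$, the right side is $o(\Phi(-x))$ as $x\to\infty$. This is a contradiction.

\emph{The integral condition.} Assume that the integral is finite and that $\Lambda_n^2\gg S_n$ along a subsequence. With $R_n=n^\beta\max\tau_n$, we have $\Lambda_n=R_n^{d+1}/n$. So \eqref{fatou} and $\beta<1$ force $R_n\to\infty$. The caps in $B_n$ have height at least $R_nn^{-\beta}$. Hence \eqref{big}, \eqref{varup} and Lemma~\ref{L1} give $\Lambda_n^2=o(n^{-1-\beta})$. This contradicts \eqref{fatou}.
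\end{proof}

\section{Polarity and circumscribed random polytopes}

Let $o\in\inti K$. We now let the hyperplanes $\{x:\langle x,u\rangle=t\}$ have the distribution $(d\kappa_d)^{-1}\psi(t,u)\,\D t\,\D u$ on the set $\{h_K(u)\le t\le h_K(u)+1\}$. We assume that $\psi$ is positive and continuous at each point $(h_K(u),u)$. Let $\lambda\ge0$ be integrable on $K_1$, and positive and continuous at each point of $\partial K$. Put
\[ \Delta_n^\lambda:=\int_{(K^{(n)}\cap K_1)\setminus K}\lambda(x)\,\D x,\qquad\bar\psi(x):=\psi(\langle x,\sigma_K(x)\rangle,\sigma_K(x)), \]
where $\sigma_K(x)$ is the outer unit normal, which is unique for almost all $x\in\partial K$. The case $\psi\equiv1\equiv\lambda$ of the following theorem consists of Theorems~\ref{T1}--\ref{T4}.

\begin{theorem}\label{polar}
For every convex body $K$ with $o\in\inti K$, the variable $n^\beta\Delta_n^\lambda$ and its expectation converge, the former with probability $1$, to
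\[ c_d\int_{\partial K}\lambda\,\bar\psi^{-\beta}\kappa^{-\frac1{d+1}}\,\D\HH^{d-1}, \]
and $n^{1+\beta}\Var\Delta_n^\lambda$ converges to
\[ (d\kappa_d)^{1+\beta}b_d\int_{\partial K}\lambda^2\,\bar\psi^{-1-\beta}\kappa^{-\frac{d+2}{d+1}}\,\D\HH^{d-1}. \]
Theorem~\ref{T4} holds for $\Delta_n^\lambda$, with constants depending also on $\psi$ and $\lambda$.
\end{theorem}

\begin{proof}
We apply Section~3 to $L=K^*$. The symbols $f$, $v$ and $\tau_n$ now refer to $L$. Send the hyperplane with parameters $(t,u)$ to the point $p=u/t\in L$. The resulting points have the density
\[ \varrho(p)=(d\kappa_d)^{-1}\psi(1/\|p\|,p/\|p\|)\,\|p\|^{-(d+1)}, \]
where $\psi$ is extended by zero. For $s>0$, the point $u/s$ lies in $K^{(n)}\setminus K$ if and only if $h_{L_{(n)}}(u)\le s<h_L(u)$. Polar coordinates therefore give the exact identity $\Delta_n^\lambda=Y_n$, with
\[ q(s,u)=s^{-(d+1)}\lambda(u/s)\,\ii\{s>0,\ u/s\in K_1\}. \]
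Both $\varrho$ and $q$ satisfy the assumptions of Section~3.

The map $u\mapsto x=u/h_L(u)$ is bi-Lipschitz from $\Sp$ onto $\partial K$. Put $a=\|x\|$ and $b=\langle x,\sigma_K(x)\rangle$. Almost everywhere,
\[ \D u=ba^{-d}\,\HH^{d-1}(\D x),\qquad\nabla h_L(u)=\sigma_K(x)/b,\qquad f(u)=(a/b)^{d+1}\kappa(x). \]
The last relation is Hug's formula \cite[Theorem 2.2]{Hug96}, which holds for arbitrary convex bodies. Thus $\bar q=a^{d+1}\lambda$ and $\bar\varrho=(d\kappa_d)^{-1}b^{d+1}\bar\psi$. The powers of $a$ and $b$ cancel, and we obtain
\begin{align*}
\bar q\,\bar\varrho^{-\beta}f^{-\frac1{d+1}}\,\D u&=(d\kappa_d)^\beta\,\lambda\,\bar\psi^{-\beta}\kappa^{-\frac1{d+1}}\,\HH^{d-1}(\D x),\\
\bar q^{\,2}\,\bar\varrho^{-1-\beta}f^{-\frac{d+2}{d+1}}\,\D u&=(d\kappa_d)^{1+\beta}\lambda^2\,\bar\psi^{-1-\beta}\kappa^{-\frac{d+2}{d+1}}\,\HH^{d-1}(\D x).
\end{align*}
The limit relations now follow from Theorems~\ref{exp}, \ref{var} and \ref{slln}.

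For $y=u/(h_L(u)-t)$ with small $t>0$, we have $\dist(y,K)\asymp t$ and $\D y\asymp\D t\,\D u$. The hyperplanes separating $y$ from $K$ correspond to the points of the cap $C(u,t)$ of $L$. Hence
\[ W([K,y])-W(K)=\frac2{d\kappa_d}\int_{C(u,t)}\|p\|^{-(d+1)}\,\D p\asymp v(u,t). \]
By \eqref{down}, for large $n$ the set $K[1/n]\setminus K$ is therefore described by $0<t\le\tau_n'(u)$, where $\tau_n'\asymp\tau_n$. So
\[ V(K[1/n])-V(K)\asymp\int_\Sp\tau_n\,\D u,\qquad n\int_{K[1/n]}\dist(y,K)^{d+1}\,\D y\asymp S_n, \]
and $n\max_{y\in K[1/n]}\dist(y,K)^{d+1}\asymp\Lambda_n$. Theorems~\ref{exp}, \ref{var} and \ref{clt} now give all assertions of Theorem~\ref{T4} but the last.

If $K$ has a face of dimension $d-1$, then $L$ has a vertex whose normal cone has interior points. For $u$ in some open set, the caps then have diameter $\ll t$, so that $\tau_n(u)\gg n^{-1/d}$. Since always $\tau_n\ll n^{-1/d}$, we get $\Lambda_n^2\asymp S_n\asymp n^{-2/d}$, and the condition fails.
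\end{proof}

In \cite{FHZ16}, the weight $\lambda$ may vanish on $\partial K$. Whenever the integral in Theorem~\ref{T1} is finite, the first assertion of Theorem~\ref{polar} extends to such weights: apply it to $\lambda+1$ and to $1$, and subtract.

\section{Appendix}

We prove the lemma used for Theorem~\ref{clt}, keeping the notation of that proof. The argument for (a) adapts the proof of Janson's inequality \cite{Jan90}. Part (b) is an application of the second order Poincar\'e inequality of Last, Peccati and Schulte \cite{LPS16}.

\begin{lemma}\label{poisson}
Let $A\subset\CC$ be a Borel set with $a\le\Theta(C)\le b$ for all $C\in A$. Let $(A_i)$ be its greedy decomposition, with masses $m_i$. For a set $I$ of indices, put
\[ U=\bigcup_{i\in I}A_i,\qquad m=\max_{i\in I}m_i,\qquad\ell^2=\sum_{i\in I}m_i^2,\qquad s^2=\Var F(U). \]
\begin{itemize}
\item[(a)] For all $\theta>0$, we have $\E e^{-\theta\bar F(U)}\le\exp\big((1+eb)e^{-a}\ell^2\theta^2\big)$.
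\item[(b)] If $s>0$, the Wasserstein distance between $\bar F(U)/s$ and a standard normal variable is at most $\gamma(b)\,m\,(\ell s^{-2}+\ell^2s^{-3})$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi=\phi_U$. By the greedy choice, $\sum_{j\ge i}\phi_{A_j}\le m_i$. Also, $\int\phi_{A_i}\,\D\Theta\le bm_i$. Hence
\begin{equation}\label{phi}
\phi\le m,\qquad\int\phi^2\,\D\Theta\le2\sum_{i\in I}m_i\int\phi_{A_i}\,\D\Theta\le2b\ell^2.
\end{equation}
Write $G(X)=\nu(\{C\in U:C\cap X=\emptyset\})$, and let $X=X_N$ be the Poisson process. Adding a point $p$ decreases $G$ by at most $\phi(p)$.

(a) The indices with $m_i>1/\theta$ contribute at least $-e^{-a}\sum_{m_i>1/\theta}m_i\ge-\theta e^{-a}\ell^2$ to $\bar F(U)$. This accounts for the summand $1$ in the bound. We remove these indices, and so we may assume that $\phi\le1/\theta$.

Let $0\le\vartheta\le\theta$ and $C\in U$. We have $G(X\setminus C)\le G(X)+\sum_{p\in X\cap C}\phi(p)$. Using $e^{-z}\ge1-z$ and Mecke's formula, we get
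\begin{align*}
\E e^{-\vartheta G(X\setminus C)}&\ge\E e^{-\vartheta G(X)}-\vartheta\int_C\phi(p)\,\E e^{-\vartheta G(X\cup\{p\})}\,\Theta(\D p)\\
&\ge\Big(1-e\vartheta\int_C\phi\,\D\Theta\Big)\E e^{-\vartheta G(X)}.
\end{align*}
By the independence property of $X$,
\[ \E\big(G(X)e^{-\vartheta G(X)}\big)=\int_Ue^{-\Theta(C)}\,\E e^{-\vartheta G(X\setminus C)}\,\nu(\D C). \]
Therefore
\[ \frac{\D}{\D\vartheta}\log\E e^{-\vartheta\bar F(U)}\le e\vartheta\int_Ue^{-\Theta(C)}\int_C\phi\,\D\Theta\,\nu(\D C)\le e^{1-a}\vartheta\int\phi^2\,\D\Theta. \]
Integrate over $[0,\theta]$ and use \eqref{phi}.

(b) The first and second difference operators of $G$ satisfy $|D_pG|\le\phi(p)$ and $|D^2_{p,p'}G|\le k(p,p'):=\nu(\{C\in U:p,p'\in C\})$. With such deterministic bounds, \cite[Theorem 1.1]{LPS16} states that the Wasserstein distance is at most
\[ \frac4{s^2}\Big\|\int k(\cdot,p)\phi(p)\,\Theta(\D p)\Big\|+\frac1{s^2}\Big\|\int k(\cdot,p)^2\,\Theta(\D p)\Big\|+\frac1{s^3}\int\phi^3\,\D\Theta, \]
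where the norms are those of $L^2(\Theta)$. Since $k\le m$, $\phi\le m$ and $\int k(\cdot,p)\,\Theta(\D p)\le b\phi$, this is at most $5bm\|\phi\|s^{-2}+m\|\phi\|^2s^{-3}$. The assertion follows from \eqref{phi}.
\end{proof}

\end{document}
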